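# A short proof of the classification of G₂-structures with T³-symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yao and Zhou classified closed G₂-structures with an effective $T^3$-action into two types. They then showed that a complete torsion-free structure with constant orbit volume is either flat or covered by the product of $T^3$ with a hyperkähler 4-manifold. We give a short proof of these results. Their three Liouville theorems all follow from one Riemannian fact, proved here in about a page: on a complete Ricci-flat manifold, commuting Killing fields with constant nonzero Gram determinant are parallel. We also show by an example that the hypothesis on the orbit volume cannot be dropped, even for non-isotropic orbits.

## 1. Statements

Let $M$ be a connected 7-manifold with a closed G₂-structure $\varphi$, metric $g$ and dual form $\psi=*\varphi$. Let $T=\mathbb R^3/2\pi\mathbb Z^3$, with coordinates $t^i$, act effectively on $M$ and preserve $\varphi$. Denote the generating fields by $U_1,U_2,U_3$.

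Whenever $i,j,k$ occur together they are a cyclic permutation of $1,2,3$, and $\sum$ means the sum over $i$. We abbreviate $dt^{jk}=dt^j\wedge dt^k$, and so on. Put
$$
A_{il}=g(U_i,U_l),\qquad c=\varphi(U_1,U_2,U_3),\qquad \alpha^i=\varphi(U_j,U_k,\cdot),\qquad \beta=\psi(U_1,U_2,U_3,\cdot).
$$
By Cartan's formula, contraction with $U_i$ takes closed invariant forms to closed invariant forms. So $c$ is constant and the $\alpha^i$ are closed. If $\varphi$ is torsion-free, $\beta$ is closed too. Reversing $t^1$ if necessary, we assume $c\ge0$.

On $M_0=\{\det A>0\}$ put $a=c/\sqrt{\det A}\in[0,1]$. An orbit is *isotropic* if $\varphi$ vanishes on it, which means $c=0$. It is *associative* if $a=1$ on it. Since $T$ is abelian and acts effectively, the principal orbits are the free ones. They fill a dense open set and have volume $(2\pi)^3\sqrt{\det A}$.

A triple of closed 2-forms on a 4-manifold is *hypersymplectic* if every nontrivial linear combination is nondegenerate. Equivalently, the matrix of wedge products is definite. The triple is *hyperkähler* if, after a constant linear change, it is the triple of Kähler forms of a hyperkähler metric.

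The classification of Yao and Zhou consists of the next two theorems.

**Theorem A** ([YZ, Theorems 3.1 and 3.3, §4.1, Lemma 4.1]).

**Type I.** *Suppose some orbit is non-isotropic.*

1. *The action is almost free. There are a 4-manifold $L$, a subgroup $G\subset T$ (given the discrete topology) acting properly on $L$, and a $T$-equivariant covering*
$$\Phi:T\times L\to M=(T\times L)/G.$$
*The quotient $X=M/T=L/G$ is a good orbifold with isolated cyclic singularities.*

2. *We have $\Phi^*\alpha^i=c\,dt^i$ and*
$$\Phi^*\varphi=c\,dt^{123}-c^{-1}\sum dt^i\wedge\omega_i+\Omega. \tag{1}$$
*Here $(\omega_i)$ is a hypersymplectic structure and $\Omega$ is a closed 3-form on $L$. Both descend to $X$.*

3. *If $\varphi$ is torsion-free, then*
$$\Phi^*\psi=dt^{123}\wedge\beta-c^{-1}\sum dt^{jk}\wedge\tilde\omega^i+c^{-2}\sum dt^i\wedge\omega_i\wedge\beta+\bar\Omega. \tag{2}$$
*Here $(\tilde\omega^i)$ is a second hypersymplectic structure and $\bar\Omega$ is a 4-form on $L$. These and the closed 1-form $\beta$ descend to $X$.*

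**Type II.** *Suppose some orbit is isotropic. Then near every orbit the $\alpha^i$ have invariant primitives, that is, the action is locally multi-Hamiltonian. If $\varphi$ is torsion-free, the same holds for $\beta$, that is, $\varphi$ is locally toric. The set $M_0$ is the union of the principal orbits, and it is foliated by $T$-invariant hypersymplectic 4-manifolds on which $\varphi$ vanishes.*

**Theorem B** ([YZ, Theorems 3.6, 3.7 and 4.3]). *Suppose that $\varphi$ is torsion-free, $g$ is complete, and the principal orbits have constant volume. (The last condition is automatic if all orbits are associative.) Then $M_0=M$, the function $a$ is constant, and the connection orthogonal to the orbits is flat. Exactly three cases occur.*

- **Type Ia** $(0<a<1)$ *and* **Type II** $(a=0)$. *The action is free, and $M$ and $X=M/T$ are flat manifolds. For a suitable basis of generators, with connection forms $\theta^i$, the forms $\hat\alpha^i=\alpha^i-a\theta^i$ and $\beta$ give a closed global coframe of $X$, and*
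$$
\varphi=a\,\theta^{123}+\sum\hat\alpha^i\wedge\theta^{jk}+\frac{\sum\beta\wedge\hat\alpha^i\wedge\theta^i-a\sum\hat\alpha^{ij}\wedge\theta^k-\hat\alpha^{123}}{1-a^2}. \tag{3}
$$

- **Type Ib** $(a=1)$. *In (1) we have $\Omega=0$, and $(L,\omega_i)$ is a complete hyperkähler manifold. Thus $X$ is a good hyperkähler orbifold with isolated cyclic singularities. The principal orbits have volume $(2\pi)^3c$.*

### The previous proof

The only proof I know is that of [YZ]. It starts from explicit decompositions of $\varphi$ and $\psi$ along isotropic, generic and associative 3-planes. The three cases of Theorem B are then treated separately. Type Ia uses a generalized Gibbons–Hawking system and the Cheeger–Gromoll splitting theorem. Type II uses the second-order system of Madsen and Swann [MS]. Each of the three cases ends by applying the theorem of Fine and Yao [FY] that a complete torsion-free hypersymplectic 4-manifold is hyperkähler.

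### What is new

We replace all of the analysis with the following statement.

**Theorem C.** *Let $U_1,\dots,U_m$ be commuting Killing fields on a complete connected Ricci-flat $n$-manifold. If $\det\big(g(U_i,U_j)\big)$ is a nonzero constant, then every $U_i$ is parallel.*

Theorem B follows quickly, because cross products of parallel fields are parallel.

We prove Theorem C on the manifold itself rather than on a quotient. There the Ricci term in the Bochner formula is zero, and the positive term we need comes from differentiating along the orbits. We use neither PDE system, nor the splitting theorem, nor the Fine–Yao theorem, which is itself a special case of Theorem C. The only analytic inputs are Laplacian comparison and the second derivative test.

For Theorem A we first construct the covering and then expand the forms in the $dt^i$. This treats associative and non-associative orbits together. Two local results of [YZ], the Gibbons–Hawking system and the description of the image of the singular orbits, are not needed for the classification and are not reproved here.

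I have not found Theorem C in the literature, but its ingredients are known. Step 1 below is the vertical Kaluza–Klein equation. The fact that constant volume makes $A$ a harmonic map appears in Lott [Lo, §2.2]. Step 2 is a form of the Eells–Sampson formula [ES]. Combining such a formula with a maximum principle is the strategy of [FY], and goes back to Calabi [C1, C2]. The forms $\alpha^i,\beta$, and their use as a coframe, come from [MS] and [YZ].

## 2. Proof of Theorem C

In this section $i,j,l$ run from $1$ to $m$. Greek indices refer to an orthonormal frame and are summed when repeated. Put
$$
A_{ij}=g(U_i,U_j),\qquad J=A^{-1}dA,\qquad f=\operatorname{tr}(J_\mu J_\mu).
$$
A constant linear change of the $U_i$ conjugates $J$ by a constant matrix and leaves $f$ unchanged. So in a calculation at a point $p$ we may assume $A(p)=I$. Then $f(p)=\sum_{i,j}|dA_{ij}|^2$. Differentiating $J$ gives, at every point,
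$$
\nabla_\mu J_\nu=A^{-1}\nabla_\mu\nabla_\nu A-J_\mu J_\nu. \tag{4}
$$

Because the $U_i$ are commuting Killing fields and $\mathrm{Ric}=0$, we have
$$
U_lA_{ij}=0,\qquad \nabla_{U_i}U_j=-\tfrac12\nabla A_{ij},\qquad \Delta A_{ij}=2\langle\nabla U_i,\nabla U_j\rangle. \tag{5}
$$
The first identity holds because $U_l$ preserves $g$, $U_i$ and $U_j$. The second follows from $YA_{ij}=-g(\nabla_{U_i}U_j+\nabla_{U_j}U_i,Y)$. The third follows from $\nabla_\mu\nabla_\mu U_i=-\mathrm{Ric}(U_i)=0$.

**Step 1: $\nabla_\mu J_\mu=0$.** Let $V\subset T_pM$ be the span of the $U_i$. By (5), the skew endomorphism $\nabla U_i$ has the following block form on $V\oplus V^\perp$:
$$
\nabla U_i=\begin{pmatrix}0&-B_i^{\mathsf T}\\ B_i&F_i\end{pmatrix},\qquad B_iU_l=-\tfrac12\nabla A_{il}.
$$
Hence at $p$,
$$
\Delta A_{ij}=\sum_l\langle dA_{il},dA_{lj}\rangle+2\langle F_i,F_j\rangle.
$$
By (4), this says $(\nabla_\mu J_\mu)_{ij}=2\langle F_i,F_j\rangle$. This matrix is positive semidefinite. Its trace is zero, since $\operatorname{tr}J=d\log\det A=0$. So it vanishes.

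**Step 2: $\Delta f\ge f^2/(2m^2)$.** By (4), $\nabla_\mu J_\nu-\nabla_\nu J_\mu=-[J_\mu,J_\nu]$. Since $\operatorname{tr}(J_\nu[J_\mu,J_\nu])=0$, we get
$$
\tfrac12\nabla_\mu f=\operatorname{tr}(J_\nu\nabla_\mu J_\nu)=\operatorname{tr}(J_\nu\nabla_\nu J_\mu).
$$
Take the divergence. Ricci-flatness and Step 1 give $\nabla_\mu\nabla_\nu J_\mu=\nabla_\nu\nabla_\mu J_\mu=0$. At $p$, formula (4) shows that $\nabla_\nu J_\mu$ is the transpose of $\nabla_\mu J_\nu$. Therefore at $p$,
$$
\tfrac12\Delta f=\operatorname{tr}(\nabla_\mu J_\nu\,\nabla_\nu J_\mu)=|\nabla J|^2,
$$
the sum of the squares of all components of $\nabla J$.

We keep just $m^2$ of these components. Since $J(U_j)\equiv0$, (5) gives
$$
(\nabla_{U_i}J)(U_j)=-J(\nabla_{U_i}U_j)=\tfrac12J(\nabla A_{ij}).
$$
At $p$ the $(i,j)$ entry of this matrix is $\frac12|dA_{ij}|^2$. The $U_i$ are orthonormal at $p$, so by Cauchy–Schwarz,
$$
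\tfrac12\Delta f\ge\frac14\sum_{i,j}|dA_{ij}|^4\ge\frac{f^2}{4m^2}.
$$

**Step 3: $f=0$.** This is the standard cutoff argument. Suppose $f(o)>0$. Put $r=d(o,\cdot)$ and $\rho=R^2-r^2$. The ball $\{r\le R\}$ is compact, so $\rho^2f$ attains a positive maximum on it at an interior point $x$.

If $x\ne o$, we use Calabi's trick [C1]. Let $q$ be the midpoint of a minimizing geodesic from $o$ to $x$, and replace $r$ by $\frac12r(x)+d(q,\cdot)$. The new function is smooth near $x$, is at least $r$, and equals $r$ at $x$. So $x$ remains a local maximum of $\rho^2f$. Laplacian comparison gives $\Delta d(q,\cdot)\le(n-1)/d(q,\cdot)$ at $x$, hence $r\Delta r\le2(n-1)$ there. If $x=o$, then $r^2$ is already smooth near $x$, and $\Delta r^2=2n$ at $x$.

In both cases $|\nabla\rho|\le2R$ and $\Delta\rho\ge-4n$ at $x$. Also $\nabla f/f=-2\nabla\rho/\rho$ at $x$, so
$$
0\ge\Delta\log(\rho^2f)=\frac{\Delta f}{f}+\frac{2\Delta\rho}{\rho}-\frac{6|\nabla\rho|^2}{\rho^2}\ge\frac{f}{2m^2}-\frac{(8n+24)R^2}{\rho^2}.
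$$
Hence
$$R^4f(o)\le(\rho^2f)(x)\le16m^2(n+3)R^2,$$
which is false for large $R$.

So $f\equiv0$ and $A$ is constant. By (5), $2|\nabla U_i|^2=\Delta A_{ii}=0$. ∎

## 3. Linear algebra

In an adapted basis,
$$
\varphi=e^{123}-\sum e^i\wedge s_i,\qquad \psi=e^{4567}-\sum e^{jk}\wedge s_i,
$$
where $(s_1,s_2,s_3)=(e^{45}+e^{67},\ e^{46}+e^{75},\ e^{47}+e^{56})$. The cross product is defined by $g(u\times v,\cdot)=\varphi(u,v,\cdot)$.

We use the classical fact that G₂ acts transitively on orthonormal triples $(u,v,w)$ with $\varphi(u,v,w)=0$ [SW, §3]. In particular, statements about an orthonormal pair $(u,v)$ can be checked on $(e_1,e_2)$. Writing $P=\langle u,v,u\times v\rangle$, this gives:

- **(a)** $(\iota_u\varphi)^2\wedge\varphi=6\,\mathrm{vol}$ and $\iota_u\varphi\wedge\psi=3\,\iota_u\mathrm{vol}$.
- **(b)** The 2-form $\psi(u,v,\cdot,\cdot)$ has kernel $P$.
- **(c)** The subgroup of G₂ fixing $u$ and $v$ is $SU(2)$, acting trivially on $P$ and in the standard way on $P^\perp\cong\mathbb C^2$.

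**Lemma 1.** *For $p\in M_0$ the stabilizer $H_p\subset T$ is finite cyclic. If $H_p\neq1$, then the orbit of $p$ is associative, and a nontrivial element of $H_p$ fixes only those vectors of $T_pM$ that are tangent to the orbit.*

*Proof.* The group $H_p$ is finite because the orbit is 3-dimensional. It acts faithfully on $T_pM$, since it consists of isometries of a connected manifold. It fixes the tangent space $V$ of the orbit pointwise.

Choose an orthonormal pair in $V$. By (c), $H_p$ is a finite abelian subgroup of $SU(2)$, hence cyclic. A nontrivial element has fixed space exactly $P$, which forces $V=P$. ∎

**Lemma 2.** *Let $u_1,u_2,u_3$ be orthonormal. Put $a=\varphi(u_1,u_2,u_3)$ and $b=\sqrt{1-a^2}$. The forms $\theta^i=g(u_i,\cdot)$ extend to an orthonormal coframe $\theta^i,\xi^i,\zeta$ in which*
$$
\varphi=\zeta\wedge\sum\xi^i\wedge\theta^i+a\Big(\theta^{123}-\sum\xi^{ij}\wedge\theta^k\Big)+b\Big(\sum\xi^i\wedge\theta^{jk}-\xi^{123}\Big), \tag{6}
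$$
$$
\varphi(u_j,u_k,\cdot)=a\theta^i+b\xi^i,\qquad \psi(u_1,u_2,u_3,\cdot)=b\zeta. \tag{7}
$$

*Proof.* Write $u_3=a\,u_1\times u_2+bw$, where $w$ is a unit vector orthogonal to $u_1$, $u_2$ and $u_1\times u_2$. Transitivity on the triples $(u_1,u_2,w)$ shows that it suffices to exhibit one example for each $a$.

Put $\zeta=e^4$, $\kappa=e^{15}+e^{26}+e^{37}$ and $z^l=e^l-\mathrm i\,e^{l+4}$. The standard forms become
$$
\varphi=\zeta\wedge\kappa+\operatorname{Re}z^{123},\qquad \psi=\tfrac12\kappa^2-\operatorname{Im}z^{123}\wedge\zeta.
$$
Choose $\lambda\in\mathbb C$ with $\lambda^3=a+\mathrm ib$, and define real forms by $\theta^l+\mathrm i\xi^l=\lambda z^l$. Then
$$
\kappa=\sum\xi^i\wedge\theta^i,\qquad z^{123}=(a-\mathrm ib)\bigwedge_{l=1}^3(\theta^l+\mathrm i\xi^l).
$$
Substituting gives (6) and (7) for the vectors $u_i$ dual to the $\theta^i$. ∎

## 4. Proof of Theorem A

Let $K=\bigcap_i\ker\alpha^i$. Note that $\alpha^i(U_l)=c\,\delta^i_l$.

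### Type I: $c>0$

**The covering.** The $U_i$ are everywhere independent, and $K$ is an invariant rank 4 distribution complementary to the orbits. It is integrable because the $\alpha^i$ are closed. Let $L$ be a leaf, with its manifold topology, and put
$$G=\{h\in T:hL=L\},\qquad \Phi(t,x)=t\cdot x.$$
Since $T$ permutes the leaves, any $h\in T$ with $hL\cap L\ne\emptyset$ lies in $G$.

The map $\Phi$ is a local diffeomorphism. So as $L'$ ranges over the leaves, the sets $T\cdot L'$ are open. Any two of them are equal or disjoint, and $M$ is connected, so $\Phi$ is onto. Its fibres are the orbits of the free $G$-action $h(t,x)=(th^{-1},hx)$. If $\Phi$ is injective on an open set $W$, then $\Phi^{-1}(\Phi(W))$ is the disjoint union of the sets $hW$. Thus $\Phi$ is a covering with deck group $G$.

A deck group acts properly. Since $T$ is compact, $G$ also acts properly on $L$. Hence $M/T=L/G$ is a good orbifold. Its local groups are the stabilizers $H_p$. By Lemma 1 they are cyclic and act freely on $T_pL\setminus\{0\}$, so the singularities are isolated.

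**The form $\varphi$.** The pull-back of an invariant form on $M$ is a polynomial in the $dt^i$ whose coefficients are $G$-invariant forms on $L$. If the form is closed, so is each coefficient.

Since $\alpha^i|_L=0$, we have $\Phi^*\alpha^i=c\,dt^i$. The coefficient of $dt^{jk}$ in $\Phi^*\varphi$ is also $\alpha^i|_L=0$. Therefore
$$
\Phi^*\varphi=c\,dt^{123}-\sum dt^i\wedge\sigma_i+\Omega,\qquad \sigma_i=-\iota_{U_i}\varphi|_L,\quad \Omega=\varphi|_L,
$$
with $\sigma_i$ and $\Omega$ closed. By (a),
$$
0\ne(c\,dt^{23}-\sigma_1)^2\wedge\Phi^*\varphi=3c\,dt^{123}\wedge\sigma_1^2.
$$
So $\sigma_1$ is nondegenerate. After a change of basis of the Lie algebra, any nonzero generator can play the role of $U_1$. Hence every nontrivial combination of the $\sigma_i$ is nondegenerate. Setting $\omega_i=c\sigma_i$ proves (1).

**The form $\psi$.** Suppose $d\psi=0$, and expand in the same way:
$$
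\Phi^*\psi=dt^{123}\wedge\beta-\sum dt^{jk}\wedge\tau^i+\sum dt^i\wedge\gamma_i+\bar\Omega,\qquad \tau^i=-\psi(U_j,U_k,\cdot,\cdot)|_L.
$$
The coefficients are closed and $G$-invariant.

Every bivector in a 3-dimensional space is decomposable. So at each point, a nontrivial combination of the $\tau^i$ is a nonzero multiple of $\psi(u,v,\cdot,\cdot)|_K$ for some orthonormal $u,v$ tangent to the orbit. By its definition, $K$ is orthogonal to $u\times v$. Hence $K\cap P=K\cap\langle u,v\rangle=0$, and by (b) the combination is nondegenerate on $K$. Thus the forms $\tilde\omega^i=c\tau^i$ are hypersymplectic.

Finally, (a) gives $(c\,dt^{jk}-\sigma_i)\wedge\Phi^*\psi=3\,\Phi^*(\iota_{U_i}\mathrm{vol})$. The right side contains no $dt^i$. Taking the coefficient of $dt^{123}$ gives $c\gamma_i=\sigma_i\wedge\beta$, which proves (2).

### Type II: $c=0$

The closed forms $\alpha^i$ vanish on every orbit. An invariant tubular neighbourhood deformation retracts onto its orbit, so the $\alpha^i$ are exact on it. Their primitives are invariant because $\alpha^i(U_l)=0$. The same argument applies to $\beta$ when $\varphi$ is torsion-free.

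By Lemma 1 the action on $M_0$ is free, so $M_0$ is the union of the principal orbits. At a point of $M_0$, apply Lemma 2 with $a=0$ to an orthonormal basis tangent to the orbit. It shows that the $\alpha^i$ span the same space as the $\xi^i$, and that
$$
\varphi=-\xi^{123}+\sum\xi^i\wedge(\theta^{jk}+\theta^i\wedge\zeta).
$$
Thus $K$ is an integrable rank 4 distribution on $M_0$ with $\varphi|_K=0$. Its leaves are unions of orbits.

We can therefore write $\varphi=\sum\alpha^i\wedge\chi_i$ with smooth 2-forms $\chi_i$. For any vectors $N_i$ with $\alpha^l(N_i)=\delta^l_i$,
$$
\chi_i|_K=(\iota_{N_i}\varphi)|_K,\qquad d\chi_i|_K=-(\iota_{N_i}d\varphi)|_K=0.
$$
So on each leaf the $\chi_i$ are uniquely determined, hence invariant, and they are closed. At each point they are an invertible linear combination of the three forms $\theta^{jk}+\theta^i\wedge\zeta$, whose matrix of wedge products is $2I\,\theta^{123}\wedge\zeta$. Hence they are hypersymplectic. ∎

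## 5. Proof of Theorem B

The function $\det A$ is a positive constant on a dense set, hence on all of $M$. So $M_0=M$ and $a$ is constant. A torsion-free G₂-structure is Ricci-flat [Bo], so by Theorem C the $U_i$ are parallel.

Choose constant linear combinations $u_1,u_2,u_3$ of the $U_i$ that are orthonormal, with $\varphi(u_1,u_2,u_3)=a$. The connection forms $\theta^i=g(u_i,\cdot)$ are parallel, hence closed, so the connection is flat.

**Suppose $a<1$.** The action is free by Lemma 1. Define $\alpha^i$ and $\beta$ using the generators $u_i$. They are parallel, because $\varphi$, $\psi$ and the $u_i$ are. By (7),
$$
\theta^i,\qquad \xi^i=\hat\alpha^i/b,\qquad \zeta=\beta/b
$$
is a global parallel orthonormal coframe. So $M$ is flat, and (6) becomes (3).

The forms $\xi^i,\zeta$ are invariant and vanish on the orbits. They descend to a closed orthonormal coframe of $X$, so $X$ is flat. When $a>0$, the forms $\omega_i$ have constant coefficients in this coframe, so the hypersymplectic structure is flat as well.

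**Suppose $a=1$.** Then $u_3=u_1\times u_2$, so at each point there is an adapted basis with $e_i=u_i$ for $i=1,2,3$. In this basis $K=\langle e_4,\dots,e_7\rangle$. Thus $K$ is orthogonal to the orbits, and $\Omega=\varphi|_L=0$.

Since $A$ is constant, $\Phi^*g$ is the Riemannian product of a flat torus with $(L,g|_L)$. It is complete because $\Phi$ is a covering, so $L$ is complete. The forms $-\iota_{u_i}\varphi|_L$ are parallel, and at each point they equal the standard triple $s_i$. They are therefore the Kähler forms of a hyperkähler structure for $g|_L$. The $\omega_i$ are a constant invertible linear combination of them.

The assertions about $X$ now follow from Theorem A. The volume of a principal orbit is $(2\pi)^3\sqrt{\det A}=(2\pi)^3c$.

Finally, every $a\in[0,1]$ occurs: take the quotient of $\mathbb R^7$ by the translations $2\pi u_i$, with $u_i$ as in Lemma 2. ∎

## 6. The volume hypothesis is needed

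Yao and Zhou leave open whether associative and non-associative orbits can coexist when $\varphi$ is torsion-free [YZ, §1 and §3.1]. They can, even for a complete flat metric.

Take $M=T\times\mathbb C^2$ with the standard form $\varphi$, where $z=x^4+\mathrm ix^5$ and $w=x^6+\mathrm ix^7$. Let $T$ act by
$$
t\cdot(y,z,w)=\big(y+t,\ e^{\mathrm it^1}z,\ e^{-\mathrm it^1}w\big).
$$
This action is free. It preserves $\varphi$ because the rotation lies in $SU(2)$. We have $c=1$ and $\det A=1+|z|^2+|w|^2$. So the orbit over the origin is associative, and every other orbit is non-isotropic and non-associative.

Replacing $\mathbb C^2$ by Taub–NUT space with its triholomorphic circle action gives a complete non-flat example with the same property. Hence the volume hypothesis cannot be removed from Theorem B, even in Type I.
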